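\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\oG}{\overline{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{defn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Bethe subalgebras at the boundary]{Bethe subalgebras at the boundary of the wonderful compactification: a short proof}
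\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a complex simple Lie algebra $\fg$ with adjoint group $G$. Ilin and Rybnikov attached a commutative subalgebra of the Yangian $Y(\fg)$ to each point of the wonderful compactification of $G$. They showed that at a generic point of each stratum it is a Bethe subalgebra in the Yangian of a Levi subalgebra, that it is a polynomial algebra of the same size as the Cartan subalgebra, and that it is the only limit of Bethe subalgebras at this point. We give a short proof of the whole theorem. It works directly with the defining equations of the universal $R$-matrix and uses neither the $RTT$ presentation of $Y(\fg)$ nor its Poisson limit.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Bethe subalgebras}
Consider a complex simple Lie algebra $\fg$ of rank $n$, its adjoint group $G$ and its Yangian $Y(\fg)$. Evaluating one leg of the universal $R$-matrix in the fundamental $Y(\fg)$-modules $V_1,\dots,V_n$ gives matrices $T_1(u),\dots,T_n(u)$ over $Y(\fg)[[u^{-1}]]$. For $C\in G$, the coefficients of the series $\tr CT_i(u)$ generate the commutative \emph{Bethe subalgebra} $B(C)$. The construction goes back to Drinfeld. See \cite{NO} for type $A$ and \cite{MO} for its role in quantum cohomology.

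\subsection{Boundary points}
Ilin and Rybnikov \cite{IR} observed that the same formula defines a subalgebra $B(X)$ for each point $X$ of the wonderful compactification $\oG$ of De Concini and Procesi \cite{DCP}. A stratum of $\oG$ corresponds to a Levi subalgebra $\fl$ with semisimple part $\fg_I$. A generic point $X$ of the stratum is given by $g\in G$ and an element $x$ of the adjoint group of $\fg_I$. The main theorem of \cite{IR} says that
$$B(X)=\Ad(g)\bigl(B_I(x)\otimes A_I\bigr),$$
where $B_I(x)\subset Y(\fg_I)$ is the Bethe subalgebra and $A_I$ is the center of $Y(\fl)$. Moreover, for regular $x$ this algebra is free, has the Poincar\'e series of the Cartan subalgebra $H\subset Y(\fg)$, and equals every limit of Bethe subalgebras at $X$. We prove all of these statements (Theorem~\ref{main}). The open stratum gives the freeness theorem of \cite{IR} for regular $C\in G$.

\subsection{The method}
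The proof in \cite{IR}, which is the only one known to us, has two long parts.

The first part compares the $RTT$ filtration with the filtration by Drinfeld's generators. It reworks Wendlandt's proof of the $RTT$ presentation \cite{W1}, uses the Poisson isomorphism with $\mathcal O(G_1[[t^{-1}]])$ from \cite{KWWY,FKPRW}, and matches generators by computing with the second coefficient of the $R$-matrix. We instead describe the filtration through the coproduct. One basis argument (Proposition~\ref{basis}) then gives both the comparison and the Poincar\'e series.

The second part locates $Y(\fl)$ in the $RTT$ presentation. It uses the first part, the uniqueness theorem for $R$-matrices and the structure theorem for extended Yangians. We instead note that the top block of $T_i(u)$ and the $T$-matrix of $\fg_I$ solve the same linear equations. Schur's lemma then shows that they differ by a central factor (Proposition~\ref{block}).

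None of the tools listed for the two original parts is needed. We quote only the basic structure of the Yangian, Drinfeld's theorem on the universal $R$-matrix, and Steinberg's criterion of regularity. These are inputs of \cite{IR} as well.

\subsection{Sources of the ideas}
The description of the filtration through the coproduct is due to Drinfeld \cite{D3} and Gavarini \cite{Ga}, and Proposition~\ref{basis} is a filtered form of Gavarini's argument. Tsymbaliuk and Weekes \cite[Appendix~A]{FT} applied that argument to Drinfeld's generators in all types and to the $RTT$ generators in type $A$. Its relation to the universal $R$-matrix was obtained from the Gauss decomposition in \cite[Lemma~5.9]{W2}. The statement of Lemma~\ref{symbol} is known \cite{W1,GTW}, and the interplay of the two filtrations is studied in \cite{IR2} on the basis of \cite{IR}.

Intertwining equations for the elements $\tilde h$ below are the main tool of \cite{GTW}. In type $A$, Proposition~\ref{block} amounts to a known identity for quantum minors \cite[Section~1.11]{M}. In general it is implicit in \cite[Section~3]{IR}, and the highest matrix entries are treated by another method in \cite{FWW}. Lemma~\ref{center} adapts a standard centralizer argument, cf.\ \cite[Section~1.7]{M} and \cite[Proposition~2.6]{IR}. Lemmas~\ref{top}, \ref{comm} and~\ref{regular} follow \cite{IR}. We include proofs of all these statements. Our contribution is the direct proof of Proposition~\ref{block} and the shorter route to the theorem.

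\subsection{Plan}
Section~2 sets up the two filtrations, and Section~3 proves the block formula. Section~4 gives a criterion for $B(X)$ to be free and to be the only limit at $X$. The theorem is deduced in Section~5. Section~6, which the proof does not use, recovers the classical limits computed in \cite{IR}.

\section{Two filtrations on the Yangian}

\subsection{Notation}
Since we pass to Levi subalgebras, we allow $\fg$ to be semisimple from now on. Let $\tilde G$ be the simply connected cover of $G$. Fix a Cartan subalgebra $\fh$, positive roots $\Phi^+$, simple roots $\alpha_i$ and fundamental weights $\omega_i$, where $i\in Q=\{1,\dots,n\}$.

Identify $\fg^*$ with $\fg$ by an invariant form which is a positive multiple of the Killing form on each simple factor. Let $\Omega\in\fg\otimes\fg$ be the Casimir tensor, let $h_i\in\fh$ correspond to $\alpha_i$, and choose $x_\alpha^\pm\in\fg_{\pm\alpha}$ with $(x_\alpha^+,x_\alpha^-)=1$.

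The Yangian $Y=Y(\fg)$ is the tensor product of the Yangians of the simple factors. It has Drinfeld's generators $e_i^{(r)},f_i^{(r)},h_i^{(r)}$ for $i\in Q$, $r\ge1$ \cite{D2}. It contains $U(\fg)$, with $e_i^{(1)}=x^+_{\alpha_i}$, $f_i^{(1)}=x^-_{\alpha_i}$ and $h_i^{(1)}=h_i$. The $h_i^{(r)}$ generate the commutative subalgebra $H$. Define a linear map $\fh\to H$, $h\mapsto\tilde h$, by $\tilde h_i=h_i^{(2)}-\frac12h_i^2$. We use the following standard facts, see \cite{D2} and \cite[Sections~2 and~3]{GTW}.

\begin{itemize}
\item[(Y1)] We have $[e_i^{(r)},f_i^{(1)}]=h_i^{(r)}$ and, for $h\in\fh$,
$$[h,e_i^{(r)}]=\alpha_i(h)e_i^{(r)},\qquad [\tilde h,e_i^{(r)}]=\alpha_i(h)e_i^{(r+1)}.$$
The last two relations hold for the $f_i^{(r)}$ with $-\alpha_i$ in place of $\alpha_i$.

\item[(Y2)] $Y$ is a Hopf algebra with counit $\varepsilon$. The elements of $\fg$ are primitive, and
$$\Delta(\tilde h)=\tilde h\otimes1+1\otimes\tilde h-\sum_{\alpha\in\Phi^+}\alpha(h)\,x_\alpha^-\otimes x_\alpha^+ .$$

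\item[(Y3)] (PBW theorem, see also \cite[Theorem~B.6]{FT}.) The \emph{loop filtration} places $e_i^{(r)},f_i^{(r)},h_i^{(r)}$ in degree $r-1$. The Hopf structure preserves it, and $\gr Y=U(\fg[t])$ as graded Hopf algebras. The generators correspond to $x^+_{\alpha_i}t^{r-1}$, $x^-_{\alpha_i}t^{r-1}$, $h_it^{r-1}$.

\item[(Y4)] There is a derivation $\partial$ of $Y$ with $\partial y^{(r)}=(r-1)y^{(r-1)}$ for $y=e_i,f_i,h_i$. It lowers the loop degree by one and induces $d/dt$ on $\gr Y$. The shift automorphism $s_c=\exp(c\partial)$ fixes $\fg$ and takes $\tilde h$ to $\tilde h+ch$.

\item[(Y5)] The \emph{fundamental module} $V_i=V(\omega_i,0)$ is the irreducible module generated by a vector $v_i$ of weight $\omega_i$ which is killed by all $e_j^{(r)}$, $r\ge1$, and all $h_j^{(r)}$, $r\ge2$. It is finite-dimensional, and it is spanned by monomials in the $f_j^{(r)}$ applied to $v_i$.
\end{itemize}

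The notations $\deg$ and $\gr$ always refer to the loop filtration on $Y$ and its tensor powers. An element of negative degree is zero. If $\deg y\le d$, the \emph{symbol of $y$ in degree $d$} is its class in the $d$-th graded component.

\begin{thm}[{Drinfeld \cite[Theorem~3]{D1}}]\label{R}
There is a unique series $\cR(u)\in1+u^{-1}(Y\otimes Y)[[u^{-1}]]$ such that $(1\otimes\Delta)\cR(u)=\cR_{12}(u)\cR_{13}(u)$ and
$$(1\otimes s_u)\Delta(y)\cdot\cR(u)=\cR(u)\cdot(1\otimes s_u)\Delta^{op}(y)\qquad(y\in Y).$$
Its coefficient of $u^{-1}$ is $\Omega$, the counit in either factor takes it to $1$, and
\begin{gather*}
(1\otimes s_c)\cR(u)=\cR(u+c),\\
\cR_{12}(u-v)\cR_{13}(u)\cR_{23}(v)=\cR_{23}(v)\cR_{13}(u)\cR_{12}(u-v).
\end{gather*}
\end{thm}

Our conventions are those of \cite[Theorem~3.4]{W1}, and a proof is in \cite{GTW}. Rescaling the form on a simple factor only rescales $u$ in that factor, so it does not affect the subalgebras defined below.

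\subsection{The $T$-matrix}
For a finite-dimensional module $\rho:Y\to\End V$ put
$$T(u)=(\rho\otimes1)\cR(-u)=1+\sum_{r\ge1}T^{(r)}u^{-r}\in\End V\otimes Y[[u^{-1}]],$$
with entries $t_{ab}(u)$. We write $T_i(u)$ when $V=V_i$, and we omit $\rho$ from formulas. Theorem~\ref{R} gives
\begin{equation}\label{cop}
\Delta t_{ab}(u)=\sum_c t_{ac}(u)\otimes t_{cb}(u),\qquad \partial T^{(r)}=(r-1)T^{(r-1)}.
\end{equation}
For $h\in\fh$ put $D_h=\tilde h\otimes1+1\otimes\tilde h$ and
$$M_h^\pm=u\,h\otimes1+D_h-\sum_{\alpha\in\Phi^+}\alpha(h)\,x_\alpha^\pm\otimes x_\alpha^\mp .$$
The intertwining relation for $y\in\fg$ and for $y=\tilde h$ gives
\begin{equation}\label{int}
[y\otimes1+1\otimes y,\,T(u)]=0\quad(y\in\fg),\qquad M_h^-T(u)=T(u)M_h^+\quad(h\in\fh).
\end{equation}
In the second equation we used the first one to replace $-u\,(1\otimes h)$ by $u\,(h\otimes1)$.

For $E\in\End V$ put $t_E^{(r)}=\tr_V ET^{(r)}$, and let $\xi_E\in\fg^*=\fg$ be the functional $y\mapsto\tr_VEy$.

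\begin{lem}\label{symbol}
We have $\deg t_E^{(r)}\le r-1$, and the symbol of $t_E^{(r)}$ in degree $r-1$ is $-\xi_Et^{r-1}$.
\end{lem}

\begin{proof}
We use induction on $r$, starting from $T^{(1)}=-\Omega$. Let $r>1$, put $y=t_E^{(r)}$ and $d=\max(r-1,\deg y)$, and let $\sigma$ be the symbol of $y$ in degree $d$. By \eqref{cop} and induction, $\Delta y-y\otimes1-1\otimes y$ has degree at most $r-2$. So $\sigma$ is primitive, that is, $\sigma\in\fg t^d$.

Again by \eqref{cop}, $d\sigma/dt$ is the symbol of $(r-1)t_E^{(r-1)}$ in degree $d-1$. Since $d/dt$ is injective on $\fg t^d$, the case $d=\deg y>r-1$ would give $\sigma=0$, which is impossible. Hence $d=r-1$ and $\sigma=-\xi_Et^{r-1}$.
\end{proof}

\subsection{The filtration $F$}
Let $\Delta^{(m)}:Y\to Y^{\otimes m}$ be the iterated coproduct. Put $\delta_m=(\mathrm{id}-\varepsilon)^{\otimes m}\circ\Delta^{(m)}$, with $\delta_0=\varepsilon$, and
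$$F^r=\{y\in Y\mid \deg\delta_m(y)\le r-m\ \text{ for all } m\ge0\}.$$
Taking $m=1$ shows that $F^0=\bc$, and that elements of $F^r$ have degree at most $r-1$ when $r\ge1$.

\begin{lem}\label{F}
We have $F^rF^s\subset F^{r+s}$ and $[F^r,F^s]\subset F^{r+s-1}$. The elements $t_E^{(r)}$, $e_i^{(r)}$, $f_i^{(r)}$, $h_i^{(r)}$ lie in $F^r$.
\end{lem}

\begin{proof}
For $J\subset\{1,\dots,m\}$ let $\delta_J(y)$ be $\delta_{|J|}(y)$ placed in the factors $J$, with $1$ in the other factors. Then $\Delta^{(m)}(y)=\sum_J\delta_J(y)$. Since $\ker\varepsilon$ is an ideal,
$$\delta_m(yy')=\sum_{J\cup J'=\{1,\dots,m\}}\delta_J(y)\,\delta_{J'}(y').$$
Here $|J|+|J'|\ge m$, which gives the first inclusion. In a commutator the terms with disjoint $J,J'$ cancel, which gives the second.

By \eqref{cop}, $\delta_m(t_{ab}^{(r)})$ is a sum of tensor products of entries of $T^{(r_1)},\dots,T^{(r_m)}$ with $r_k\ge1$ and $\sum r_k=r$. By Lemma~\ref{symbol} it has degree at most $r-m$. Finally, $\fg\subset F^1$ and $\tilde h\in F^2$ by (Y2), and Drinfeld's generators are obtained from these by the commutators in (Y1).
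\end{proof}

Consider a totally ordered family of elements $y_k\in F^{r_k}$, $r_k\ge1$, and let $\bar y_k$ be the symbol of $y_k$ in degree $r_k-1$. We say that the monomial $y_{k_1}\cdots y_{k_m}$ has \emph{length} $m$ and \emph{level} $r_{k_1}+\dots+r_{k_m}$.

\begin{prop}\label{basis}
If the $\bar y_k$ form a basis of $\fg[t]$, then the ordered monomials of level at most $r$ form a basis of $F^r$.
\end{prop}

\begin{proof}
The ordered monomials form a basis of $Y$ by (Y3), and those of level $r$ lie in $F^r$. Let $y\ne0$, and let $r$ be the largest level in its expansion. We must show that $y\notin F^{r-1}$.

Let $m$ be the smallest length of a monomial of level $r$ in $y$. A monomial of level $r'$ and length $m'$ lies in $F^{r'}$ and has degree $r'-m'$. Its image under $\delta_m$ therefore has degree at most $r'-\max(m,m')$. So only the monomials of level $r$ and length $m$ contribute to the symbol of $\delta_m(y)$ in degree $r-m$. Computing in $U(\fg[t])$, we see that $y_{k_1}\cdots y_{k_m}$ contributes
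$$\sum_{\pi\in S_m}\bar y_{k_{\pi(1)}}\otimes\dots\otimes\bar y_{k_{\pi(m)}}.$$
These tensors are linearly independent for distinct ordered monomials. Hence $\deg\delta_m(y)=r-m$, and $y\notin F^{r-1}$.
\end{proof}

For $V=\bigoplus V_i$ the map $E\mapsto\xi_E$ is onto $\fg$, so the $y_k$ can be chosen among the $t_E^{(r)}$. Thus $F$ is the $RTT$ filtration of \cite{IR}, which places $t_{ab}^{(r)}$ in level $r$. We can also take the $h_i^{(r)}$ and the usual root vectors $e_\alpha^{(r)},f_\alpha^{(r)}$, which are iterated commutators of $e_i^{(r)},f_i^{(r)}$ with elements of $\fg$. So $F$ is also the filtration by Drinfeld's generators used there.

The \emph{Poincar\'e series} of a subalgebra $B$ is $\sum_rq^r\dim\bigl((B\cap F^r)/(B\cap F^{r-1})\bigr)$. The spaces $F^r$ are finite-dimensional and stable under $\ad\fg$, with weights in the root lattice. So $G$ acts on $Y$ by automorphisms $\Ad(g)$ preserving $F$.

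\begin{cor}\label{free}
Let $\xi_1,\dots,\xi_n\in\fg$ be linearly independent. Let $y_i^{(r)}\in F^r$, $r\ge1$, be commuting elements with symbols $\xi_it^{r-1}$. Then they freely generate a polynomial algebra $B$, and their monomials of level at most $r$ form a basis of $B\cap F^r$. Both $B$ and $H$ have Poincar\'e series $\prod_{r\ge1}(1-q^r)^{-n}$.
\end{cor}

\begin{proof}
Complete the family by suitable elements $t_E^{(r)}$ and apply Proposition~\ref{basis}. For $H$ take $y_i^{(r)}=h_i^{(r)}$.
\end{proof}

\section{The Yangian of a Levi subalgebra}

Fix $I\subset Q$. Let $\fl=\fg_I\oplus\fz$ be the corresponding Levi subalgebra, with semisimple part $\fg_I$, center $\fz$ and positive roots $\Phi_I^+$. We give $\fg_I$ the restricted form. By (Y3), the generators with $i\in I$ generate a copy of $Y(\fg_I)$ in $Y$. As in \cite{IR}, let $Y(\fl)$ be the subalgebra generated by $Y(\fg_I)$ and $H$. By (Y1) it is also generated by $\fl$ and $H$.

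Let $A_I\subset Y$ be the centralizer of $\fl$ and of all $\tilde h$, $h\in\fh$.

\begin{lem}\label{center}
We have $\gr A_I\subset U(\fz[t])$ and $A_I\subset A_\emptyset=H$. The algebra $A_I$ is the center of $Y(\fl)$.
\end{lem}

\begin{proof}
An element $P\in\gr A_I$ commutes with $\fl$ and $\fh t$, hence with $\fl t$. Regard $P$ as an element of $S(\fg[t])$ by symmetrization. Write $\fg=\fz\oplus\fz^\perp$ as an $\fl$-module, and choose a basis $y_a$ of $\fz^\perp$. Suppose that $P$ depends on some variable $y_at^m$, take $m$ as large as possible, and put $P_a=\partial P/\partial(y_at^m)$.

For $y\in\fl$, the part of $\ad(yt)P=0$ which involves $\fz^\perp t^{m+1}$ is $\sum_a([y,y_a]t^{m+1})P_a$. Hence $\sum_a[y,y_a]\otimes P_a=0$ for all $y\in\fl$. Since $\fz^\perp$ has no nonzero $\fl$-invariants, all $P_a$ vanish, a contradiction. Thus $P\in U(\fz[t])$.

Now $H\subset A_\emptyset$ and $\gr A_\emptyset\subset U(\fh[t])\subset\gr H$, so $A_\emptyset=H$. Therefore $A_I$ lies in $H$ and commutes with $\fl$ and $H$, so it is central in $Y(\fl)$. Conversely, the center of $Y(\fl)$ lies in $A_I$ by definition.
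\end{proof}

Let $W_i\subset V_i$ be the sum of the weight spaces with weights in $\omega_i-\sum_{k\in I}\bz_{\ge0}\alpha_k$. Let $p_i$ be the projection onto $W_i$ along the other weight spaces. It commutes with $Y(\fl)$. Since all weights of $V_i$ are $\le\omega_i$,
\begin{equation}\label{kill}
p_i\,x_\alpha^-=0=x_\alpha^+\,p_i\qquad(\alpha\in\Phi^+\setminus\Phi_I^+).
\end{equation}

\begin{lem}\label{top}
For $i\in I$, $W_i$ is the $i$-th fundamental module of $Y(\fg_I)$. For $i\notin I$ it is the trivial module $\bc v_i$.
\end{lem}

\begin{proof}
By (Y5), $W_i=Y(\fg_I)v_i$, and $v_i$ has the required highest weight. It remains to prove irreducibility. As $\fz$ acts on $W_i$ by scalars, a nonzero submodule contains a weight vector $w$ killed by the $e_k^{(r)}$ with $k\in I$. The other $e_k^{(r)}$ kill all of $W_i$. By the PBW theorem, all weights of $Yw=V_i$ are then at most the weight of $w$. So $w\in\bc v_i$, and the submodule is $W_i$.
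\end{proof}

Let $T_i^I(u)\in\End W_i\otimes Y(\fg_I)[[u^{-1}]]$ be the $T$-matrix of $W_i$, defined by the universal $R$-matrix of $Y(\fg_I)$. It equals $1$ for $i\notin I$.

\begin{prop}\label{block}
For every $i\in Q$ there is $z_i(u)\in1+u^{-1}A_I[[u^{-1}]]$ such that
$$p_i\,T_i(u)\,p_i=z_i(u)\,T_i^I(u).$$
\end{prop}

\begin{proof}
Define $N_h^\pm\in\End W_i\otimes Y(\fl)[u]$ by the formula for $M_h^\pm$, summing over $\Phi_I^+$ only. Multiply \eqref{int} by $p_i$ on both sides. By \eqref{kill}, the block $S=p_iT_i(u)p_i$ satisfies
$$[y\otimes1+1\otimes y,\,S]=0\quad(y\in\fl),\qquad N_h^-S=SN_h^+\quad(h\in\fh).$$
The matrix $T_i^I(u)$ satisfies the same equations. For $y\in\fg_I$ and $h\in\fh\cap\fg_I$, they are \eqref{int} for $\fg_I$. For $y,h\in\fz$ the sums over roots vanish, and $y,h,\tilde h$ commute with $Y(\fg_I)$ by (Y1). Hence
$$K=S\,T_i^I(u)^{-1}=K_0+K_1u^{-1}+\cdots$$
commutes with all $N_h^-$ and with the diagonal copy of $\fl$.

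We claim that every series $K\in\End W_i\otimes Y[[u^{-1}]]$ with these commutation properties has $K_0\in1\otimes A_I$. This suffices. Indeed, $u(K-K_0)$ then has the same properties, so by induction all $K_r$ lie in $1\otimes A_I$.

The coefficient of $u$ in $[N_h^-,K]=0$ says that $K_0$ commutes with $\fh\otimes1$. So for $y\in\fl$ it commutes with $[h\otimes1,\,y\otimes1+1\otimes y]=[h,y]\otimes1$. As $\fl=\fh+[\fh,\fl]$, it commutes with $\fl\otimes1$, and therefore with $1\otimes\fl$. The constant term of $[N_h^-,K]=0$ now reads
$$[h\otimes1,K_1]+[D_h,K_0]=0.$$
The first summand lies in the image of the semisimple operator $\ad(h\otimes1)$, and the second lies in its kernel. So $[D_h,K_0]=0$.

By (Y1), the algebra generated by $\fl\otimes1$ and the $D_h$ contains the image of $Y(\fg_I)\otimes1$. Lemma~\ref{top} and Schur's lemma give $K_0=1\otimes a$. The element $a$ commutes with $\fl$ and all $\tilde h$, so $a\in A_I$.
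\end{proof}

\begin{cor}\label{levi}
The coefficients $z_j^{(r)}$, $j\notin I$, $r\ge1$, freely generate $A_I$, and $Y(\fl)=Y(\fg_I)\otimes A_I$. The coefficients of the entries of all blocks $p_iT_i(u)p_i$ generate $Y(\fl)$.
\end{cor}

\begin{proof}
For $j\notin I$ we have $z_j^{(r)}=t_{p_j}^{(r)}$, with symbol $-\omega_jt^{r-1}$ by Lemma~\ref{symbol}. These symbols form a basis of $\fz[t]$, so the first claim follows from Lemma~\ref{center}.

The multiplication map $Y(\fg_I)\otimes A_I\to Y(\fl)$ is a homomorphism, and it is injective because its associated graded map is. Its image contains the $h_i^{(r)}$, $i\in I$, and the $z_j^{(r)}$, $j\notin I$. These elements lie in $H$ and their symbols generate $\gr H=U(\fh[t])$, so they generate $H$. Thus the map is onto.

The algebra generated by the blocks lies in $Y(\fl)$ and contains $A_I$. Dividing by $z_i(u)$, we see that it contains the coefficients of the entries of all $T_i^I(u)$. These generate $Y(\fg_I)$ by Lemma~\ref{symbol} and (Y3).
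\end{proof}

The last claim says that $Y(\fl)$ is also the algebra denoted by $Y_V(\fl)$ in \cite{IR}.

\section{Bethe subalgebras}

Following \cite[Section~5]{IR}, we realize the wonderful compactification $\oG$ as the closure of $G$ in $\prod_i\bp(\End V_i)$. This description is all we use. For $X\in\oG$, we let $X_i\in\End V_i$ denote a representative of its $i$-th component.

\begin{defn}
For $X\in\oG$, the subalgebra $B(X)\subset Y$ is generated by the coefficients $\tau_i^{(r)}(X)$, $r\ge1$, of the series
$$\tau_i(u,X)=\tr_{V_i}X_iT_i(u),\qquad i\in Q.$$
\end{defn}

This algebra does not depend on the representatives. For $X=C\in G$ it is the Bethe subalgebra $B(C)$.

\begin{lem}\label{comm}
The algebra $B(X)$ is commutative, and $B(gXg^{-1})=\Ad(g)B(X)$ for $g\in G$.
\end{lem}

\begin{proof}
Put $R=(\rho_i\otimes\rho_j)\cR(v-u)$, where $\rho_i$ is the action on $V_i$. Expanded in powers of $u^{-1}$, this is an invertible matrix with scalar entries. It commutes with $C\otimes C$ for $C\in\tilde G$. By the Yang--Baxter equation, it conjugates $(CT_i(u))_1(CT_j(v))_2$ into $(CT_j(v))_2(CT_i(u))_1$. Taking the trace over $V_i\otimes V_j$ gives $[\tau_i(u,C),\tau_j(v,C)]=0$. The vanishing of each $[\tau_i^{(r)}(X),\tau_j^{(s)}(X)]$ is a closed condition on $X$, so it holds on $\oG$.

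Integrating the first equation in \eqref{int} gives $(1\otimes\Ad(g))T_i(u)=g^{-1}T_i(u)g$, which implies the second claim.
\end{proof}

Let $\oG^\circ\subset\oG$ be the set of points at which the $n$ functionals
$$\xi_{X_i}:\ y\mapsto\tr_{V_i}X_iy\qquad(y\in\fg)$$
are linearly independent. It is open and stable under conjugation.

\begin{prop}\label{flat}
For $X\in\oG^\circ$, the algebra $B(X)$ is the free polynomial algebra on the $\tau_i^{(r)}(X)$ and has the Poincar\'e series of $H$. The map $\theta_r:X\mapsto B(X)\cap F^r$ is a morphism from $\oG^\circ$ to a Grassmannian $\Gr_r$ of subspaces of $F^r$.
\end{prop}

\begin{proof}
The elements $\tau_i^{(r)}(X)=t_{X_i}^{(r)}\in F^r$ commute and have symbols $-\xi_{X_i}t^{r-1}$. So Corollary~\ref{free} applies. The basis of $B(X)\cap F^r$ which it provides depends polynomially on the $X_i$.
\end{proof}

Let $G^{reg}$ be the set of elements whose centralizer has dimension $n$. Steinberg's criterion \cite[Section~8]{St} says that $C\in\tilde G$ is regular if and only if the differentials of the fundamental characters $\chi_{\omega_1},\dots,\chi_{\omega_n}$ are linearly independent at $C$.

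\begin{lem}\label{regular}
We have $G^{reg}\subset\oG^\circ$.
\end{lem}

\begin{proof}
Let $\psi_i$ be the character of $V_i$ as a $\tilde G$-module. For a dominant weight $\lambda=\sum m_i\omega_i$, the product $\prod\psi_i^{m_i}$ is $\chi_\lambda$ plus irreducible characters with lower highest weights. By induction, every $\chi_\lambda$ is a polynomial in the $\psi_i$. So at a regular $C\in\tilde G$ the span of the $n$ differentials $d\psi_i$ contains the $n$ independent differentials $d\chi_{\omega_i}$. Hence the $d\psi_i$ are independent. After left translation, $d\psi_i$ at $C$ is the functional $y\mapsto\tr_{V_i}Cy$.
\end{proof}

\subsection{Limits of Bethe subalgebras}
We recall the definition from \cite{IR}. Let $Z_r$ be the closure of the image of $(\theta_1,\dots,\theta_r):G^{reg}\to\Gr_1\times\dots\times\Gr_r$, and put $Z=\varprojlim Z_r$. A point $z\in Z$ is a chain of subspaces $B^r(z)\subset F^r$, and their union is the \emph{limit subalgebra} $B(z)$. Let $\tilde Z$ be the closure of $G^{reg}$ in $Z\times\oG$.

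\begin{cor}\label{limit}
If $(z,X)\in\tilde Z$ and $X\in\oG^\circ$, then $B(z)=B(X)$.
\end{cor}

\begin{proof}
The point $(B^r(z),X)$ lies in the closure of the graph of $\theta_r|_{G^{reg}}$. The graph of $\theta_r$ is closed in the open set $\Gr_r\times\oG^\circ$. Hence $B^r(z)=B(X)\cap F^r$ for all $r$.
\end{proof}

\section{Bethe subalgebras on the strata of the wonderful compactification}

\subsection{Generic points of a stratum}
Fix $I\subset Q$ and keep the notation of Section~3. Let $G_I$ be the adjoint group of $\fg_I$. For $g\in G$ and $x\in G_I$, lifted to the simply connected covers, define $X(g,x)$ by
$$X_i=g\,x\,p_i\,g^{-1},$$
where $x$ acts on $W_i$. A change of lifts only rescales the $X_i$.

Choose a dominant cocharacter $\gamma$ of the maximal torus such that $\langle\alpha_k,\gamma\rangle=0$ exactly for $k\in I$. Then $\gamma(s)$ tends to $p_i$ in $\bp(\End V_i)$ as $s\to\infty$, so $X(g,x)\in\oG$. The points $X(g,x)$ make up the open subset $S_I^{00}$ of the $I$-th stratum considered in \cite{IR}, where they are written $(g,g,x)$. We denote by $B_I(x)\subset Y(\fg_I)$ the Bethe subalgebra of $x$.

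\begin{thm}[{Ilin--Rybnikov \cite[Theorems~4.9, 5.7, Corollary~5.8]{IR}}]\label{main}
Let $X=X(g,x)$ with $g\in G$ and $x\in G_I$.
\begin{enumerate}
\item We have $B(X)=\Ad(g)\bigl(B_I(x)\otimes A_I\bigr)$. In other words, $B(X)$ is the conjugate by $g$ of the Bethe subalgebra of $x$ in $Y(\fl)=Y(\fg_I)\otimes A_I$.
\item If $x$ is regular in $G_I$, then $B(X)$ is a free polynomial algebra with the Poincar\'e series of $H$, and $B(z)=B(X)$ whenever $(z,X)\in\tilde Z$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{comm}, it is enough to prove (1) for $g=1$. Proposition~\ref{block} gives
$$\tau_j(u,X)=z_j(u)\quad(j\notin I),\qquad \tau_i(u,X)=z_i(u)\,\tr_{W_i}xT_i^I(u)\quad(i\in I).$$
The series of the first kind generate $A_I$ by Corollary~\ref{levi}. We may therefore divide those of the second kind by $z_i(u)\in1+u^{-1}A_I[[u^{-1}]]$. By Lemma~\ref{top}, the quotients are the series which define $B_I(x)$. This proves (1).

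By Proposition~\ref{flat} and Corollary~\ref{limit}, part (2) will follow once $X\in\oG^\circ$. Again we may take $g=1$. For $j\notin I$, the functional $\xi_{X_j}$ vanishes on $\fg_I$ and restricts to $\omega_j$ on $\fh$. For $i\in I$, the restriction of $\xi_{X_i}$ to $\fg_I$ is $y\mapsto\tr_{W_i}xy$. These restrictions are independent by Lemma~\ref{regular} for $\fg_I$. Hence all $n$ functionals are independent.
\end{proof}

For $I=Q$ we obtain the freeness of $B(C)$ for $C\in G^{reg}$. For $I=\emptyset$ we obtain $B(X)=\Ad(g)H$.

\begin{rem}
The theorem covers the closure of the maximal torus. As in any toric variety, each point of this closure is $\lim_{s\to\infty}a\gamma(s)$ for an element $a$ of the torus and a cocharacter $\gamma$. Conjugating by an element of the normalizer of the torus makes $\gamma$ dominant. The limit is then $X(1,x)$, where $I=\{k\mid\langle\alpha_k,\gamma\rangle=0\}$ and $x$ is the image of $a$ in $G_I$.
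\end{rem}

\section{Classical limits}

The description of the classical limit, which precedes the main theorem in \cite{IR}, can now be read off from the above. Put $\cA=\bigoplus_rF^r/F^{r-1}$, and let $G_1[[u^{-1}]]$ be the kernel of the evaluation map $\tilde G(\bc[[u^{-1}]])\to\tilde G$.

\begin{prop}
There is an isomorphism of graded algebras $\cA\simeq\mathcal O(G_1[[u^{-1}]])$ which takes the class of $t_E^{(r)}$, for $V=\bigoplus V_i$, to the coefficient of $u^{-r}$ in $\tr_VEg(u)$. For regular $C\in\tilde G$, the graded subalgebra of $\cA$ associated with $B(C)$ is generated by the coefficients of the series $\chi(Cg(u))$, where $\chi$ runs over the characters of $\tilde G$.
\end{prop}

\begin{proof}
By Lemma~\ref{F} and Proposition~\ref{basis}, $\cA$ is commutative and is generated by the classes of the $t_{ab}^{(r)}$. The coproduct is given by \eqref{cop}, and so the antipode inverts $T(u)$. Thus $\Spec\cA$ is a closed subgroup of the prounipotent group $1+u^{-1}\End V[[u^{-1}]]$.

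Let $\cA_+$ be the augmentation ideal. In Proposition~\ref{basis}, a nonconstant monomial of level at most $r$ has degree $r-1$ only if it is a single generator of level $r$. So taking symbols identifies $\cA_+/\cA_+^2$ with $\fg[t]$. By Lemma~\ref{symbol}, the class of $t_E^{(r)}$ goes to $-\xi_Et^{r-1}$. Hence the Lie algebra of $\Spec\cA$ is $u^{-1}\fg[[u^{-1}]]$. In characteristic zero a closed subgroup of a prounipotent group is determined by its Lie algebra, so $\Spec\cA=G_1[[u^{-1}]]$.

For regular $C$, Lemma~\ref{regular} and Corollary~\ref{free} show that the graded subalgebra associated with $B(C)$ is generated by the classes of the $\tau_i^{(r)}(C)$. These are the coefficients of $\psi_i(Cg(u))$, and every character is a polynomial in the $\psi_i$.
\end{proof}

\end{document}
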